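\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gr}{\mathfrak g_{\mathbb R}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{\bf A Short Localization Argument for Characters\\ of Reductive Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schmid and Vilonen expressed the character of a representation of a real
reductive group in two ways: as an integral over the characteristic cycle
of a sheaf on the flag variety, and as a sum over fixed points.
Libine showed geometrically that the two expressions agree.
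We give a much shorter proof. The cycle is translated along the cotangent
fibers by one explicit section, the Lie algebra variable is shifted into
the complex domain, and what remains is a Gaussian integral.
The argument treats the whole Lie algebra at once. It uses neither
representation theory nor Harish-Chandra's regularity theorem.
\end{abstract}

\noindent{\bf Keywords:} characters of reductive groups, characteristic
cycles, localization at fixed points.

\tableofcontents

\section{Introduction}

The model for our problem is an irreducible representation of a compact
connected Lie group. Let $\lambda$ be its highest weight plus the half
sum of the positive roots. Pull the character back to the Lie algebra and
multiply it by $(\det\exp_*)^{1/2}$. By Weyl's formula, the resulting
function is given at a regular element $g$ of the Cartan subalgebra by
$$
\theta(g)=\sum_{w\in W}
\frac{e^{\langle g,w\lambda\rangle}}{\prod_{\alpha>0}\langle g,w\alpha\rangle}.
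$$
By Kirillov's formula, $\theta$ is also the Fourier transform of the
symplectic measure on the coadjoint orbit of $\lambda$. This orbit is a
copy of the flag variety $X$, and $W$ indexes the zeroes of the vector
field that $g$ induces on it. The Berline--Vergne localization theorem
\cite{BGV} converts Kirillov's integral into Weyl's sum.

For a noncompact reductive group $G_\R$, Kashiwara and Schmid \cite{KSch}
construct representations from equivariant sheaves $\F$ on $X$.
Schmid and Vilonen \cite{SchV2} proved two formulas for their characters.
One is a sum over fixed points with integer multiplicities, which had been
conjectured by Kashiwara \cite{K}. The other is an integral over the
characteristic cycle $Ch(\F)\subset T^*X$. It makes explicit a formula of
Rossmann \cite{R}, who had also interpreted the multiplicities for complex
groups as Euler numbers. Schmid \cite{Sch} asked for a direct passage from
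one formula to the other.

Libine \cite{L1} found such a passage, and in \cite{L2} he extended his
method to other projective varieties. For a generic $g\in\gr$ he splits
$\F$ along Schubert cells and deforms the pieces of $Ch(\F)$, in several
stages, into multiples of cotangent spaces. To make the integral converge
he composes $|W|$ cut-off diffeomorphisms of $T^*X$, and he justifies this
by a long integration by parts argument. The computation applies to test
forms supported in a dense open subset of $\gr$. For general test forms he
appeals to the fixed point character formula and to Harish-Chandra's
regularity theorem.

In this article the deformation and the regularization are each replaced
by one global formula:
$$
\zeta\ \longmapsto\ \zeta-s\,\eta_g \quad (s\to\infty),
\qquad\qquad
g\ \longmapsto\ g-\epsilon\,\overline{\mu(\zeta)}.
$$
Here $\zeta\in T^*X$, $\mu$ is the moment map, and $\eta_g$ is the
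$(1,0)$-form dual to the vector field of $g$. The second substitution is
justified by Cauchy's theorem. Both make sense for every $g\in\gr$, so
singular elements are disposed of by a dimension count, and local
integrability of the fixed point expression follows from Fubini's theorem.

Several ingredients are borrowed. From \cite{L1} come the plan of deforming
$Ch(\F)$ to cotangent spaces inside the region
$\re\langle g,\mu\rangle\le0$, the use of the open embedding theorem of
\cite{SchV1} in that region, and the reduction to a Gaussian integral.
The dual form of a holomorphic vector field, taken in a metric that need
not be invariant, is Bott's device \cite{B}. Limits of translated
Lagrangian cycles go back to Ginsburg \cite{Gi} and to \cite{SchV1}; see
\cite{FKT} for a recent account. Our limit cycle plays the role of
Kashiwara's character cycle \cite{K}. Its multiplicities are the local
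Lefschetz contributions of \cite{GM}, and reading such numbers as
intersection numbers in a cotangent bundle is in the spirit of
\cite[Chapter IX]{KaScha} and \cite{IMT}. What is new, as far as we know,
is the proof by the two substitutions above, which are a form of steepest
descent in $g$ and $\zeta$ jointly.

\section{Setup}

Our conventions are those of \cite{SchV2} and \cite{L1}.
Let $G$ be a connected complex reductive group defined over $\R$, and let
$G(\R)^0\subset G_\R\subset G(\R)$. The Lie algebras are $\g$ and $\gr$,
and $d=\dim\gr$. The flag variety $X$ has complex dimension $n$, and
$\mathfrak b_x$ is the Borel subalgebra fixing $x\in X$. The group $G_\R$
has finitely many orbits on $X$ \cite{W}, and they are semi-algebraic.

For $g\in\g$, let $V_g$ be the holomorphic vector field of the flow
$\exp(tg)$ on $X$. Let $\pi:T^*X\to X$ be the projection. The moment map
$\mu:T^*X\to\g^*$ and the symplectic form are given by
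$$
\langle g,\mu(\zeta)\rangle=\langle V_g,\zeta\rangle,
\qquad \sigma=\sum_j d\xi_j\wedge dz_j ,
$$
where $z_j$ are local coordinates and $\zeta=\sum\xi_j\,dz_j$. We identify
$T^*X$ with the real cotangent bundle by $\zeta\mapsto2\re\zeta$, so that
$\partial f$ corresponds to $df$ for a real function $f$.

A basis of $\gr$ identifies $\g$ and $\g^*$ with $\C^d$. This gives a
conjugation, a norm, a bilinear dot product and a volume form $dg$.
Since $\mu$ is injective on each fiber, $|\zeta|=|\mu(\zeta)|$ is a
Hermitian metric on $T^*X$.

Let $\lambda$ be a linear form on the universal Cartan algebra. In
\cite[\S3]{SchV2} it determines a smooth map $x\mapsto\lambda_x$ from $X$
to $\g^*$ and a smooth $2$-form $\tau_\lambda$ on $X$, both linear in
$\lambda$. The twisted moment map is
$\mu_\lambda(\zeta)=\mu(\zeta)+\lambda_{\pi(\zeta)}$. The only further
property we need is that
\begin{equation}\label{closed}
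e^{\langle g,\mu_\lambda\rangle}(-\sigma+\pi^*\tau_\lambda)^n
\quad\text{is closed for every } g\in\g .
\end{equation}
Indeed, for regular $\lambda$ the map $\mu_\lambda$ takes values in a
complex coadjoint orbit of dimension $2n$ and pulls its holomorphic
symplectic form back to $-\sigma+\pi^*\tau_\lambda$
\cite[Proposition 3.3]{SchV2}. So (\ref{closed}) is the pullback of a
holomorphic form of top degree. The case of singular $\lambda$ follows by
continuity.

Let $\F$ be a bounded complex on $X$ whose cohomology sheaves are locally
constant, of finite rank, along the $G_\R$-orbits. We allow $\F$ to be
twisted, so that the objects of $\operatorname{D}_{G_\R}(X)_{-\lambda}$ in
\cite{SchV2} are included. The twist is harmless: we use the sheaf itself
only over open Schubert cells, where the twist is trivial.
For a function $\phi$ on $\gr$ put
$\hat\phi(\nu)=\int_{\gr}\phi(g)e^{\langle g,\nu\rangle}dg$, $\nu\in\g^*$.
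The integral character formula involves
$$
I(\phi)=\frac1{(2\pi i)^nn!}\int_{Ch(\F)}
\mu_\lambda^*\hat\phi\;(-\sigma+\pi^*\tau_\lambda)^n .
$$
This converges absolutely for $\phi\in C_c^\infty(\gr)$
\cite[Lemma 3.16]{SchV2}.

To state the fixed point formula, let $g\in\gr$ be regular semisimple and
let $x$ be one of the $|W|$ zeroes of $V_g$. Let $\mathfrak n$ be the sum
of the root spaces, for the Cartan subalgebra containing $g$, that do not
lie in $\mathfrak b_x$. The map $y\mapsto\exp(y)\cdot x$ identifies
$\mathfrak n$ with an open cell $U\subset X$. Since
$e^{tg}\exp(y)\cdot x=\exp(e^{t\operatorname{ad}g}y)\cdot x$, linear
coordinates on the root spaces give
\begin{equation}\label{linear}
U\simeq\C^n,\qquad
V_g=\sum_{j=1}^n\alpha_{x,j}(g)\,z_j\frac{\partial}{\partial z_j},
\qquad \alpha_{x,j}(g)\ne0 .
\end{equation}
Choose a set of indices $J$ such that $\re\alpha_{x,j}(g)\le0$ for
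$j\in J$ and $\re\alpha_{x,j}(g)\ge0$ for $j\notin J$. Put
$$
O=\{z\in U;\ z_j=0\text{ for }j\notin J\},\qquad
m_x(g)=\chi\bigl(R\Gamma_{\{x\}}(\F|_O)_x\bigr).
$$
The Schubert cells used in \cite{L1} are subspaces of this kind.
Lemma \ref{degree} will show that $m_x(g)$ does not depend on $J$.
The appendix compares it with the expressions in \cite{SchV2} and
\cite{L1}.

\begin{thm}\label{main}
The function
$$
F(g)=\sum_{x:\ V_g(x)=0}
\frac{m_x(g)\,e^{\langle g,\lambda_x\rangle}}
{\alpha_{x,1}(g)\cdots\alpha_{x,n}(g)},
$$
defined for regular semisimple $g$, is locally integrable on $\gr$, and
$$
I(\phi)=\int_{\gr}F\phi\,dg\qquad\text{for all }\phi\in C_c^\infty(\gr).
$$
\end{thm}

The proof takes place in the closed set
$$
H=\{(g,\zeta)\in\gr\times T^*X;\ \re\langle V_g,\zeta\rangle\le0\},
$$
whose slice over $g$ we denote by $H_g$. Section \ref{cycles} recalls
general facts about cycles. In Section \ref{deformation} we deform
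$\gr\times Ch(\F)$ inside $H$ into a family of cotangent spaces with
multiplicities $m_x(g)$. In Section \ref{integration} we write $I$ as the
integral of a closed form that decays rapidly on $H$, and we integrate
that form over the cotangent spaces.

\section{Cycles and Their Limits}\label{cycles}

All chains are semi-algebraic, with integer coefficients and with closed,
possibly noncompact, support $|C|$. Two cycles are \emph{homologous in} a
closed set $A$ if their difference bounds a chain supported in $A$.

\paragraph{Limits \cite[\S3]{SchV1}.}
A semi-algebraic family of cycles $C_s$, $a<s<b\le\infty$, in a manifold
$M$ sweeps out a chain in $[a,b]\times M$. The boundary of this chain is
$\{b\}\times C_b-\{a\}\times C_a$, and this defines the limit cycles $C_a$
and $C_b$. Each point of $|C_b|$ is a limit of points of $|C_s|$ with
$s\to b$, and likewise for $C_a$. The projection to $M$ is proper. Hence
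the $C_s$ and their limits are homologous in any closed set that contains
all the $|C_s|$.

\paragraph{Stokes' formula.}
Embed $\gr\times T^*X$ in a Euclidean space using $g$, $\mu$ and a real
algebraic embedding of $X$, and measure forms in the induced metric.
Let $\Psi$ be a smooth closed form which, on a closed set $A$, decays
faster than every power of $|g|+|\zeta|$. Then its integrals over cycles
in $A$ converge absolutely, and they agree on cycles homologous in $A$.
To see this, recall that the volume of a semi-algebraic set inside a ball
of radius $R$ grows polynomially in $R$, by the Cauchy--Crofton formula.
Apply Stokes' formula for compactly supported forms \cite{H} to
$\kappa_R\Psi$, where $\kappa_R$ is a cutoff function dilated by $R$, and
let $R\to\infty$.

\paragraph{Local degree.}
Let $u:A\to\R^k$ be a continuous map which takes the value $0$ at a single
point $p$. The \emph{degree} of $u$ on a $k$-cycle $C$ in $A$ is the image
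of $C$ under
$$
H_k^{BM}(A)\longrightarrow H_k(A,A\setminus\{p\})
\longrightarrow H_k(\R^k,\R^k\setminus\{0\})=\mathbb Z .
$$
It is additive, depends only on the homology class of $C$ in $A$, and
vanishes if $p\notin|C|$. It is unchanged by homotopies of $u$ during
which $p$ remains the only zero.

\paragraph{Characteristic cycles \cite[Chapter IX]{KaScha}, \cite{SchV1}.}
A semi-algebraically constructible complex $\G$ on an open subset of $X$
has a characteristic cycle $Ch(\G)$ of dimension $2n$. It is carried by
the conormal bundles of finitely many strata, is local on the base, and is
additive in distinguished triangles. For the constant sheaf it is the zero
section with its complex orientation. If the cohomology sheaves of $\G$
are locally constant along the flow of $V_g$, then
\begin{equation}\label{flow}
\re\langle V_g,\zeta\rangle=0\qquad\text{for all }\zeta\in|Ch(\G)|.
\end{equation}
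This is trivial where $V_g=0$. Elsewhere it is
\cite[Proposition 5.4.5]{KaScha} applied in a flow box, since $|Ch(\G)|$
lies in the micro-support. In particular, (\ref{flow}) holds for $\F$ and
every $g\in\gr$.

Finally, we need a special case of the open embedding theorem
\cite[Theorem 4.2]{SchV1}. Let $f\ge0$ be a real polynomial on $U=\C^n$,
let $j$ be the inclusion of $\{f>0\}$ in $U$, and let $\G$ be
constructible on $U$. Then, in $T^*U$,
\begin{equation}\label{oet}
\begin{aligned}
Ch(j_!j^*\G)&=\lim_{s\to0^+}\bigl(Ch(j^*\G)-s\,\partial\log f\bigr),\\
Ch(Rj_*j^*\G)&=\lim_{s\to0^+}\bigl(Ch(j^*\G)+s\,\partial\log f\bigr).
\end{aligned}
\end{equation}
For $s>0$, the translates on the right are cycles in $T^*U$ whose supports
lie over $\{f>0\}$. (The real Liouville form vanishes on conormal bundles,
so it equals $\pm s\,d\log f$ along a semi-algebraic arc in a translate.
If the arc converges in $T^*U$, it has finite length, so $\log f$ stays
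bounded on it.)

\section{Deformation of $\gr\times Ch(\F)$}\label{deformation}

For $g\in\gr$, let $\eta_g$ be the section of $T^*X$ dual to $V_g$ under
the Hermitian metric: $\langle V_g,\zeta\rangle=(\zeta,\eta_g)$ for all
$\zeta$. It is smooth and semi-algebraic in $(g,x)$, and it is linear in
$g$. It has the same zeroes as $V_g$, and
\begin{equation}\label{positive}
\langle V_g,\eta_g\rangle=|\eta_g|^2 .
\end{equation}
Thus the graph of $\eta_g$ meets $H_g$ only over the zeroes of $V_g$.

We orient every cotangent space, and the space $\C^n$ of its coordinates
$\xi$, by taking $\bar\xi_1,\dots,\bar\xi_n$ as complex coordinates.

Fix a regular semisimple $g\in\gr$ and a zero $x$ of $V_g$, with cell $U$
as in (\ref{linear}). Define
$$
u_g:T^*U\to\C^n,\qquad
u_g(\zeta)=\text{the fiber coordinates of }\zeta-\eta_g(\pi(\zeta)).
$$
By (\ref{positive}), the only zero of $u_g$ in $H_g\cap T^*U$ is the zero
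covector $0_x$. So $u_g$ has a degree on every $2n$-cycle $C$ in
$H_g\cap T^*U$. We denote it by $\deg C$.

\begin{lem}\label{degree}
Let $\G$ be a constructible complex on $U$ whose cohomology sheaves are
locally constant along the flow of $V_g$. Then
$$
\deg Ch(\G)=\chi\bigl(R\Gamma_{\{x\}}(\G|_O)_x\bigr).
$$
\end{lem}

\begin{proof}
Call the right hand side $m$. Let $\G_O$ be the extension by zero of
$\G|_O$, and let $j$ and $k$ be the inclusions of $U\setminus O$ and
$U\setminus\{x\}$ in $U$. The distinguished triangles
$$
j_!j^*\G\to\G\to\G_O,\qquad
R\Gamma_{\{x\}}\G_O\to\G_O\to Rk_*k^*\G_O
$$
give
$$
Ch(\G)=Ch(j_!j^*\G)+Ch(Rk_*k^*\G_O)+m\,Ch(\C_{\{x\}}).
$$
Put $f_1=\sum_{l\notin J}|z_l|^2$ and $f_2=\sum_l|z_l|^2$. By (\ref{oet}),
the first two terms are the limits as $s\to0^+$ of
$$
Ch(j^*\G)-s\,\partial\log f_1
\qquad\text{and}\qquad
Ch(k^*\G_O)+s\,\partial\log f_2 .
$$
By (\ref{linear}) and the choice of $J$, we have
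$\re\langle V_g,\partial f_1\rangle\ge0$ on $U$ and
$\re\langle V_g,\partial f_2\rangle\le0$ on $O$. Since $O$ is invariant
under the flow, (\ref{flow}) holds for both $\G$ and $\G_O$. Hence both
families lie in $H_g$. Their members miss $T^*_xX$ and so have degree
zero, and the same is then true of the degrees of their limits. Therefore
$$
\deg Ch(\G)=m\deg Ch(\C_{\{x\}}).
$$

To evaluate the last factor, take $\G=\C_U$. Then $m=1$, because $O$ has
even real dimension. On the zero section $u_g=-\eta_g$, and the derivative
of this map at $x$ is a conjugate-linear isomorphism. With our
orientations its degree is $1$. So $\deg Ch(\C_{\{x\}})=1$.
\end{proof}

Now let $g$ vary, and put
$$
Y=\{(g,\zeta)\in\gr\times T^*X;\ g\text{ is regular semisimple and }
V_g(\pi(\zeta))=0\}.
$$
By (\ref{linear}) the zeroes of $V_g$ are nondegenerate. So $Y$ is a vector
bundle, with fibers $T^*_xX$, over a $|W|$-sheeted covering of the regular
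semisimple set. It is a manifold of dimension $d+2n$, which we orient by
$dg$ and the orientation of the fibers.

\begin{prop}\label{limit}
The cycle $\gr\times Ch(\F)$ is homologous in $H$ to a cycle $Z$ which,
apart from a set of smaller dimension, is $Y$ with multiplicity $m_x(g)$
along $\{g\}\times T^*_xX$.
\end{prop}

\begin{proof}
Let $Z_s$ be the image of $Z_0=\gr\times Ch(\F)$ under the translation
$$
(g,\zeta)\mapsto\bigl(g,\ \zeta-s\,\eta_g(\pi(\zeta))\bigr),\qquad s\ge0,
$$
and let $Z=\lim_{s\to\infty}Z_s$. By (\ref{flow}) and (\ref{positive}),
$$
\re\langle V_g,\zeta\rangle=-s\,|\eta_g(\pi(\zeta))|^2
\qquad\text{on }|Z_s|.
$$
Hence every $Z_s$ lies in $H$, and $Z$ is homologous to $Z_0$ in $H$.
Dividing by $s$ and letting $s\to\infty$, we also see that
$V_g(\pi(\zeta))=0$ on $|Z|$.

Next we show that $|Z|\setminus Y$ has dimension less than $d+2n$. Let $x$
lie in a $G_\R$-orbit $Q$. The $g\in\gr$ with $V_g(x)=0$ form the vector
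space $\gr\cap\mathfrak b_x$, of dimension $d-\dim Q$. Its complexification
$\mathfrak b_x\cap\overline{\mathfrak b_x}$ is an intersection of two Borel
subalgebras, and so it contains a Cartan subalgebra. Thus the discriminant
does not vanish identically on $\gr\cap\mathfrak b_x$, and the elements of
this space that are not regular semisimple form a set of dimension less
than $d-\dim Q$. There are finitely many orbits and the cotangent spaces
have dimension $2n$, so the bound follows.

Over the regular semisimple set, $Z$ is a top-dimensional cycle in the
manifold $Y$, so it has a locally constant multiplicity. To compute it at
$(g,0_x)$, consider the map
$$
\gr\times T^*U\to\gr\times\C^n,\qquad
(g',\zeta)\mapsto\bigl(g'-g,\ u_{g'}(\zeta)\bigr),
$$
where $u_{g'}$ is defined using $\eta_{g'}$ and the same cell $U$. Its
only zero in $H$ is $(g,0_x)$, so it has the same degree on $Z$ as on
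$Z_0$. On $Y$ it is the oriented chart $(g'-g,\xi)$, so its degree on $Z$
is the multiplicity we want. On $Z_0$, move $u_{g'}$ linearly to $u_g$.
This creates no new zeroes, since $g'=g$ at any zero. The map becomes a
product, and its degree is $\deg Ch(\F|_U)$. This equals $m_x(g)$ by
Lemma \ref{degree}.
\end{proof}

\section{Integration}\label{integration}

We first prove the formula for a class of entire test functions and then
pass to $C_c^\infty(\gr)$. Let $\Phi$ be an entire function on $\g$ such
that, for some constants $a,A>0$,
\begin{equation}\label{growth}
|\Phi(g+w)|\le A\,e^{-a|g|^2+A|w|^2}\qquad(g\in\gr,\ w\in\g).
\end{equation}
On $\g\times T^*X$ consider the form
$$
\Omega=\frac1{(2\pi i)^nn!}\,\Phi(g)\,e^{\langle g,\mu_\lambda\rangle}\,
dg\wedge(-\sigma+\pi^*\tau_\lambda)^n .
$$
It is closed, by (\ref{closed}) and because it is holomorphic of top degree
in $g$. Put $\epsilon=1/(2A)$ and define
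$$
S:\gr\times T^*X\to\g\times T^*X,\qquad
S(g,\zeta)=\bigl(g-\epsilon\,\overline{\mu(\zeta)},\ \zeta\bigr),
\qquad \Psi=S^*\Omega .
$$
The form $\Psi$ is closed. Since $\lambda_x$ is bounded,
$$
\re S^*\langle g,\mu_\lambda\rangle
=\re\langle V_g,\zeta\rangle-\epsilon|\zeta|^2+O(|g|+|\zeta|).
$$
By (\ref{growth}), $|S^*\Phi|\le Ae^{-a|g|^2+\epsilon|\zeta|^2/2}$. The
other factors of $\Psi$ grow polynomially. Hence, for some $c>0$,
\begin{equation}\label{decay}
|\Psi|=O\bigl(e^{-c(|g|^2+|\zeta|^2)}\bigr)\qquad\text{on }H .
\end{equation}

\begin{lem}\label{shift}
$\displaystyle I(\Phi)=\int_{\gr\times Ch(\F)}\Psi$.
\end{lem}

\begin{proof}
The form $(-\sigma+\pi^*\tau_\lambda)^n$ has top degree on $Ch(\F)$, so on
$\gr\times Ch(\F)$ we may replace $S^*dg$ by $dg$. By (\ref{decay}) we may
integrate over $\gr$ first. For every $w\in\g$ and $\nu\in\g^*$,
$$
\int_{\gr}\Phi(g+w)\,e^{\langle g+w,\nu\rangle}\,dg=\hat\Phi(\nu),
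$$
because the left hand side is entire in $w$ and constant for real $w$.
Take $w=-\epsilon\,\overline{\mu(\zeta)}$ and $\nu=\mu_\lambda(\zeta)$.
\end{proof}

\begin{lem}\label{gauss}
The integral of $\Psi|_Y$ along the fiber $\{g\}\times T^*_xX$ is
$$
\frac{\Phi(g)\,e^{\langle g,\lambda_x\rangle}}
{\alpha_{x,1}(g)\cdots\alpha_{x,n}(g)}\;dg .
$$
\end{lem}

\begin{proof}
Call the given pair $(g_0,x_0)$. Take holomorphic coordinates $z$ centered
at $x_0$ such that $dz_1,\dots,dz_n$ are orthonormal at $x_0$. Near our
fiber, $(g,\xi)$ are coordinates on $Y$, and $z=z(g)$ is the zero of $V_g$
near $x_0$. Write
$$
\overline{\mu(\zeta)}=\sum_j\bar\xi_j\,e_j(z),\qquad e_j(z)\in\g .
$$

The form $\Psi$ has top degree on $Y$, so it must contain all of
$d\xi_1,\dots,d\xi_n$. These occur only in $\sigma$. We may therefore
replace $(-\sigma+\pi^*\tau_\lambda)^n/n!$ by
$\bigwedge_j(dz_j\wedge d\xi_j)$. On our fiber
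$S^*\langle g,\mu\rangle=-\epsilon|\xi|^2$, and all the remaining
coefficients are entire functions of $\bar\xi$. So at the points of this
fiber
$$
\Psi=\frac1{(2\pi i)^n}\,e^{-\epsilon|\xi|^2}\,h(\bar\xi)\;
dg\wedge\bigwedge_j(d\xi_j\wedge d\bar\xi_j)
$$
with $h$ entire. The mean of $h$ over each circle
$\{e^{it}\bar\xi\}_{t\in\R}$ is $h(0)$. In our orientation,
$d\xi_j\wedge d\bar\xi_j$ is $2i$ times the area form. The fiber integral,
which converges by (\ref{decay}), is therefore $\epsilon^{-n}h(0)\,dg$.

It remains to find $h(0)$. Define linear forms on $\g$ by
$v_j(g)=\langle V_g(x_0),dz_j\rangle$. Orthonormality means that
$v_k(e_j(0))=\delta_{jk}$. Hence
$dg=\beta\wedge dv_1\wedge\dots\wedge dv_n$, where $\beta$ is a constant
holomorphic form whose contraction with each $e_j(0)$ vanishes.
Differentiating $V_g(z(g))=0$ at $g_0$ gives $dv+L\,dz=0$, where $L$ is the
Jacobian matrix of $V_{g_0}$ at $x_0$. By (\ref{linear}),
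$\det L=\prod_j\alpha_{x_0,j}(g_0)$. Thus at $g=g_0$, $\xi=0$,
\begin{align*}
S^*dg\wedge\bigwedge_j(dz_j\wedge d\xi_j)
&=\frac1{\det L}\;\beta\wedge\bigwedge_j(dv_j-\epsilon\,d\bar\xi_j)
\wedge\bigwedge_j(-dv_j\wedge d\xi_j)\\
&=\frac{\epsilon^n}{\det L}\;\beta\wedge
\bigwedge_j(d\bar\xi_j\wedge dv_j\wedge d\xi_j)
\;=\;\frac{\epsilon^n}{\det L}\;dg\wedge\bigwedge_j(d\xi_j\wedge d\bar\xi_j).
\end{align*}
So $h(0)=\epsilon^n\,\Phi(g_0)\,e^{\langle g_0,\lambda_{x_0}\rangle}/\det L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{limit}, the estimate (\ref{decay}) and Stokes' formula,
$\Psi$ has the same integral over $\gr\times Ch(\F)$ as over $Z$, and both
integrals converge absolutely. Lemmas \ref{shift} and \ref{gauss} and
Fubini's theorem now give
\begin{equation}\label{entire}
F\Phi\in L^1(\gr)\qquad\text{and}\qquad I(\Phi)=\int_{\gr}F\Phi\,dg
\end{equation}
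for every entire $\Phi$ satisfying (\ref{growth}).

For $g\in\gr$ and $w\in\g$ we have
$\re\bigl((g+w)\cdot(g+w)\bigr)\ge\frac12|g|^2-|w|^2$. Hence
$\Phi(g)=e^{-g\cdot g/16}$ satisfies (\ref{growth}), and
$Fe^{-|g|^2/16}$ is integrable. In particular, $F$ is locally integrable.

Let $\phi\in C_c^\infty(\gr)$. For $0<t\le1$ put
$$
\Phi_t(g)=(4\pi t)^{-d/2}\int_{\gr}\phi(y)\,e^{-(g-y)\cdot(g-y)/4t}\,dy .
$$
Each $\Phi_t$ is entire and, by the same inequality, satisfies
(\ref{growth}) with constants depending on $t$. So (\ref{entire}) holds for
$\Phi_t$. We let $t\to0^+$ on both sides.

We have $\hat\Phi_t(\nu)=e^{t\,\nu\cdot\nu}\hat\phi(\nu)$. On $|Ch(\F)|$ the
moment map is purely imaginary, by (\ref{flow}). There
$\re(\mu_\lambda\cdot\mu_\lambda)\le|\re\lambda_x|^2$ is bounded above, so
$I(\Phi_t)\to I(\phi)$ by dominated convergence.

On $\gr$ we have $\Phi_t\to\phi$ pointwise. Also
$$
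e^{-|g-y|^2/4t}\le e^{-|g-y|^2/8t}\,e^{|y|^2/8}\,e^{-|g|^2/16}
\qquad(0<t\le1),
$$
so $|\Phi_t(g)|\le Ce^{-|g|^2/16}$ with $C$ independent of $t$. Dominated
convergence gives $\int F\Phi_t\,dg\to\int F\phi\,dg$, which completes the
proof.
\end{proof}

\appendix

\section{Other Expressions for the Coefficients}

The coefficient in the fixed point formula of Schmid and Vilonen
\cite[(5.25b)]{SchV2} is
$$
d_{g,x}=\chi\bigl((i_O^!\,\mathbb D\F)_x\bigr),
$$
where $i_O:O\hookrightarrow X$ is the inclusion and $\mathbb D$ is Verdier
duality. As noted in \cite{L1}, $i_O^!\,\mathbb D\F=\mathbb D(\F|_O)$, and
the stalk of this complex at $x$ is dual to $R\Gamma_{\{x\}}(\F|_O)_x$.
Hence $d_{g,x}=m_x(g)$.

Libine's deformation first produces the number
$\chi\bigl(R\Gamma_N(\F|_O)_x\bigr)$, where $N\subset O$ is spanned by the
axes of $O$ with $\re\alpha_{x,j}(g)=0$. This too equals $m_x(g)$. Since
$N$ and $O$ are invariant under the flow, Lemma \ref{degree} applies to
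$\G=R\Gamma_N((\F|_U)_O)$. With the subspace $O$ it gives
$\deg Ch(\G)=m_x(g)$. We may also apply it with the subspace spanned by the
axes with $\re\alpha_{x,j}(g)<0$. That subspace meets $N$ only at $x$, so
this time it gives $\deg Ch(\G)=\chi(\G_x)$, which is Libine's number.

\end{document}
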